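# Deciding Full MTL up to an Unspecified Timing Margin

Claude

*Autonomous unpublished manuscript*

**Abstract.** Metric Temporal Logic (MTL) is undecidable over dense time. The classical remedy replaces every punctual constraint by an interval of some fixed width, which yields the logic MITL. We show that the width need not be fixed. Given a timed automaton and an arbitrary MTL formula with past operators, it is EXPSPACE-complete to decide whether there is *some* $\epsilon>0$ such that every behavior satisfies the formula even when punctual constraints are evaluated with errors below $\epsilon$. The automaton and all non-punctual operators keep their exact meaning, and neither the time horizon nor the variability of signals is bounded. Satisfiability under *every* positive tolerance is also EXPSPACE-complete. Finally, for specifications in the first-order logic of order and metric, it is decidable whether the worst-case time robustness of a timed automaton exceeds a given rational number.

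## 1 Introduction

Requirements on real-time systems are commonly written in Metric Temporal Logic (MTL) [13], whose modalities carry time intervals. For instance,

$$\Box\,(\mathtt{req}\rightarrow\Diamond_{[5,5]}\,\mathtt{grant})\tag{1}$$

demands a grant exactly 5 time units after each request. Such *punctual* intervals make satisfiability and model checking $\Sigma^1_1$-hard. Alur, Feder and Henzinger [2] restored decidability by forbidding them. The resulting logic, MITL, is EXPSPACE-complete. Roohi and Viswanathan [18] later repaired the treatment of the release operator in its decision procedures, and showed that sufficiently wide intervals lower the complexity to PSPACE.

To verify (1) in this way, one picks a margin $\epsilon$ and checks that $\mathtt{grant}$ holds at all delays in $(5-\epsilon,5+\epsilon)$. If the check fails, the system may be wrong, or $\epsilon$ may just be too large. One can try smaller values, at the price of more clocks, but there is no evident point at which to stop. The underlying question is whether the system is correct with *some* positive margin. It involves infinitely many MITL formulas, which approach a formula of an undecidable logic.

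We prove that this question is decidable for all of MTL, at the same cost as MITL (Theorem 5). Only punctual operators are perturbed (Section 3), so on MITL formulas the question is ordinary model checking. We also compute a single margin that works whenever any margin does.

Our second result concerns *time robustness* [6,17], an established quantitative semantics. For any sentence of the first-order logic of order and metric, it is decidable whether the worst-case time robustness of a timed automaton exceeds a given rational (Theorem 18). For future MTL, exponential space suffices.

The difficulty is that, as $\epsilon$ shrinks, counterexamples may have to oscillate faster and run longer (Example 4). Our main tool is a compression theorem (Theorem 14). It retimes any sufficiently precise counterexample so that each time unit consists of a bounded number of short bursts and repeatable patterns, without disturbing any exact clock constraint. The remaining question, how the time can be shared among these patterns, is a network flow problem.

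**Related Work.** Exact punctuality is decidable over finite timed words [15], over bounded time [14], under bounded variability [20], and in syntactic fragments that restrict where punctual operators occur [3,11]. Weakening or strengthening a formula by a *given* amount is an old idea [2,12], and it underlies the incomplete procedure of [8].

Quantifying over an unspecified perturbation goes back to Puri [16], who enlarges the guards of the automaton. Bouyer, Markey and Reynier [4] solve that problem for coFlat-MTL. It is undecidable for full MTL, because for an automaton without clocks it includes validity. Henzinger and Raskin [10] show that a topological notion of robust acceptance also leaves the basic problems undecidable. We instead perturb each measurement made by a punctual operator.

Sequential flows were introduced in [5], and Gimbert, Mascle and Totzke [9] proved exponential bounds on their finite optima. Lemma 15 is a bound of that kind, and Lemma 19 is a version of Wilke's theorem [20] for signals. We claim no novelty for these two lemmas, and prove them in the appendix in the form we need. Stacking unit intervals on top of each other is a device also used in [14].

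## 2 Preliminaries

*Signals.* Let $\mathtt{AP}$ be a finite set of propositions. A *signal* is a map $f:\mathbb R_{\ge0}\to2^{\mathtt{AP}}$ for which there is an unbounded sequence $0=t_0<t_1<\cdots$ with $f$ constant on each $(t_i,t_{i+1})$. An *extension* of $f$ adds values for further propositions. Times are always non-negative.

*Timed Automata.* A timed automaton [1,2] reads a signal along such a sequence. At each $t_i$ it takes an edge, whose guard must hold and which may reset clocks. During $(t_i,t_{i+1})$ it stays in a location, whose invariant must hold. Guards and invariants are Boolean combinations of propositions and comparisons of clocks with rational constants. A run is accepting if it enters an accepting location infinitely often. We write $L(\mathcal T)$ for the set of signals accepted by $\mathcal T$. Constants are in binary unless stated otherwise.

### 2.1 Metric Temporal Logic

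**Definition 1 (MTL and MITL).** MTL formulas are built from propositions, $\top$ and $\bot$ by Boolean connectives and the operators $\mathcal U_I$ and $\mathcal S_I$. Here $I\ne[0,0]$ is a non-empty interval of $\mathbb R_{\ge0}$ whose finite endpoints are rational.

- $\varphi\,\mathcal U_I\,\psi$ holds at $t$ iff $\psi$ holds at some time $t'$ with $t'-t\in I$, and $\varphi$ holds throughout $(t,t')$.
- $\varphi\,\mathcal S_I\,\psi$ holds at $t$ iff $\psi$ holds at some time $t'$ with $t-t'\in I$, and $\varphi$ holds throughout $(t',t)$.

A signal satisfies a formula if the formula holds at time 0. An operator is *punctual* if $I=[c,c]$. MITL is the fragment without punctual operators.

We define $\mathcal R_I$ and $\mathcal R^-_I$ as the duals of $\mathcal U_I$ and $\mathcal S_I$, which avoids the problem identified in [18]. Thus $\varphi\,\mathcal R_I\,\psi$ holds at $t$ iff, for every $t'$ with $t'-t\in I$, either $\psi$ holds at $t'$ or $\varphi$ holds somewhere in $(t,t')$. Every formula has an equivalent negation normal form $\mathtt{nnf}(\varphi)$. The operators $\Diamond_I,\Box_I$ and their past versions $\Diamond^-_I,\Box^-_I$ are the usual abbreviations, and an omitted interval is $[0,\infty)$. A *future* formula uses neither $\mathcal S$ nor $\mathcal R^-$.

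**Proposition 2 ([7]; see also [2,18]).** An MITL formula of size $n$, with integer constants at most $K$, is equivalent to a timed automaton with $\mathrm{poly}(n,K)$ clocks and $2^{\mathrm{poly}(n,K)}$ locations. The automaton can be generated in space $\mathrm{poly}(n,K)$.

## 3 Defining the Semantics of Tolerance

Each time a punctual operator is evaluated, we allow its constant to be slightly wrong.

**Definition 3 (Tolerance and Margin).** Let $\epsilon>0$. For formulas in negation normal form, the relation $f,t\models_\epsilon\varphi$ is defined by the usual clauses, with one exception. The clause for an operator with interval $[c,c]$ is that the usual clause for $[c',c']$ holds for *some* $c'>0$ with $|c'-c|<\epsilon$.

A signal $f$ satisfies $\varphi$ *with tolerance* $\epsilon$ if $f,0\models_\epsilon\mathtt{nnf}(\varphi)$. It satisfies $\varphi$ *with margin* $\epsilon$ if it does not satisfy $\neg\varphi$ with tolerance $\epsilon$.

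A margin amounts to replacing "some $c'$" by "every $c'$". A formula is *limit satisfiable* if, for every $\epsilon>0$, some signal satisfies it with tolerance $\epsilon$. An automaton $\mathcal T$ *robustly satisfies* $\varphi$ if, for some $\epsilon>0$, all signals in $L(\mathcal T)$ satisfy $\varphi$ with margin $\epsilon$. Robust satisfaction implies ordinary satisfaction, and for MITL the two coincide.

**Example 4.** Consider

$$p\wedge\neg q\wedge(\neg q\,\mathcal U_{[1,3]}\,q)\wedge\Box(p\to\neg p\,\mathcal U_{[4,4]}\,p)\wedge\Box(q\to\neg q\,\mathcal U_{[4,4]}\,q)\wedge\Diamond(p\wedge q).$$

It describes two pulse trains of period 4 that start out of phase and later meet, so it is unsatisfiable. With tolerance $\epsilon$ the trains can drift together, but this takes $\Omega(1/\epsilon)$ periods. Hence the formula is limit satisfiable, and it ceases to be so if the last $\Diamond$ is given any finite bound.

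The formula $\Box(\Diamond_{[1,1]}p\wedge\Diamond_{[1,1]}\neg p)$ is also limit satisfiable. Its models need $\Omega(1/\epsilon)$ changes per time unit.

## 4 Satisfiability and Model Checking MTL Formulas in the Limit

**Theorem 5.** The following problem is EXPSPACE-complete: given a timed automaton $\mathcal T$ and an MTL formula $\varphi$, decide whether for every $\epsilon>0$ some signal in $L(\mathcal T)$ satisfies $\varphi$ with tolerance $\epsilon$. Moreover:

1. The problem is PSPACE-complete if all constants are integers and those of $\varphi$ are written in unary.
2. One can compute $\epsilon_0>0$, with $1/\epsilon_0$ at most triply exponential in the input size, such that the answer is yes iff such a signal exists for $\epsilon=\epsilon_0$.

**Corollary 6.** Limit satisfiability and robust satisfaction are EXPSPACE-complete for MTL.

*Proof.* Apply Theorem 5 to the universal automaton and $\varphi$, or to $\mathcal T$ and $\neg\varphi$. Hardness already holds for MITL [2]. ∎

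The lower bounds in Theorem 5 follow from MITL satisfiability [2] and from emptiness of timed automata [1]. We prove the remaining claims in four steps. Section 4.1 isolates the part of the problem that depends on $\epsilon$. Section 4.2 restates it combinatorially. Section 4.3 bounds the information needed per time unit, and Section 4.4 bounds the precision.

### 4.1 From Formulas to Links

**Definition 7 (Links).** A *link* is a triple $(p,q,c)$ consisting of two propositions and $c\in\{-1,0,1\}$. A signal satisfies it with tolerance $\epsilon$ if, whenever $p$ holds at $t$, we have $t+c\ge0$ and $q$ holds at some time within distance $\epsilon$ of $t+c$.

After rescaling time, we may assume that all constants are integer multiples of 4. Let $K$ bound the constants of $\varphi$.

**Lemma 8.** Let $\varphi$ be in negation normal form. One can compute an MITL formula $\chi$ and a set $\Lambda$ of links, of size $\mathrm{poly}(|\varphi|,K)$, using fresh propositions including $p_\varphi$, such that the following hold for $\epsilon\le1/(K+3)$.

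1. Every signal $f$ has an extension that satisfies $\chi$, satisfies $\Lambda$ with tolerance $\epsilon$, and makes $p_\varphi$ true exactly where $f,t\models_\epsilon\varphi$.
2. If an extension of $f$ satisfies $\chi$, and satisfies $\Lambda$ with tolerance $\epsilon$, then $f,t\models_{(K+3)\epsilon}\varphi$ wherever $p_\varphi$ holds.

*Proof.* Let $\mathcal N_c\psi$ hold at $t$ with tolerance $\epsilon$ if $\psi$ holds at a time $t'$ with $|t'-t-c|<\epsilon$. Let $\iota=\Box^-_{(0,\infty)}\bot$, which holds only at time 0. Put $J=(0,3c/4)$. For all tolerances at most 1,

$$\begin{aligned}
\alpha\,\mathcal U_{[c,c]}\,\beta&\equiv\Box_J\alpha\wedge\mathcal N_c(\beta\wedge\Box^-_J\alpha),\\
\alpha\,\mathcal R_{[c,c]}\,\beta&\equiv\Diamond_J\alpha\vee\mathcal N_c(\beta\vee\Diamond^-_J\alpha),\\
\alpha\,\mathcal S_{[c,c]}\,\beta&\equiv\Box^-_J\alpha\wedge\mathcal N_{-c}(\beta\wedge\Box_J\alpha),\\
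\alpha\,\mathcal R^-_{[c,c]}\,\beta&\equiv\Diamond^-_J\alpha\vee\mathcal N_{-c}(\beta\vee\Diamond_J\alpha\vee\iota)\vee\Diamond^-_{[0,c]}\iota.
\end{aligned}$$

Indeed, $3c/4<c'<3c/2$, so an open interval of length $c'$ is the union of its initial and final open parts of length $3c/4$. The occurrences of $\iota$ cover the times $t<c+\epsilon$, at which the last operator holds vacuously.

After this rewriting, name each distinct subformula $\psi$ by a proposition $p_\psi$. Unless $\psi$ begins with $\mathcal N$, the formula $\chi$ says that $p_\psi$ always implies the top operator of $\psi$ applied to the names of its arguments. For a literal, $p_\psi$ implies the literal itself. For $\psi=\mathcal N_c\psi'$, take fresh propositions $r_0,\dots,r_{|c|}$ and the links

$$(p_\psi,r_0,0),\qquad(r_{i-1},r_i,\operatorname{sgn}c)\ \text{ for }1\le i\le|c|,\qquad(r_{|c|},p_{\psi'},0).$$

Such a chain has total error at most $(K+2)\epsilon$. All operators are monotone, so item 2 follows by induction.

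For item 1, give each $p_\psi$ the truth set of $\psi$ under $\models_\epsilon$. These sets have finitely many endpoints in every bounded interval, since all operators preserve this property. Let $r_i$ hold at $t$ iff $t+(|c|-i)\operatorname{sgn}c$ is non-negative and at distance less than $\epsilon$ from a time satisfying $\psi'$. The first link is then witnessed at time $\max(t,-c)$, and the others are immediate. ∎

Let $\mathcal A$ be the product of $\mathcal T$ with the automaton for $\chi\wedge p_\varphi$. By Lemma 8 and Proposition 2, Theorem 5 follows from the next result, in which $s$ is then polynomial in $K$ and the input size.

**Theorem 9.** Let $\mathcal A$ be a timed automaton with at most $s$ clocks and propositions, at most $2^s$ locations, and integer constants at most $2^s$, that can be generated in space $s$. Let $\Lambda$ be a set of at most $s$ links. One can decide in space $\mathrm{poly}(s)$ whether, for every $\epsilon>0$, some signal in $L(\mathcal A)$ satisfies $\Lambda$ with tolerance $\epsilon$. It suffices that this holds for one computable value $\epsilon_0=2^{-2^{\mathrm{poly}(s)}}$.

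### 4.2 From Signals to Boards

We cut a run into unit intervals and stack them. A *system* $\mathcal G$ consists of:

- a finite set $Q$ of states, each of which is a *border*, a *pin* or *plain*, where a pin is *incoming*, *outgoing* or both;
- an initial border state and a number $k\ge1$;
- a finite set $\Gamma$ of labels, containing a label $\mathtt{acc}$;
- transitions $(q,C,q')$ with $C\subseteq\Gamma$;
- links in $\Gamma\times\Gamma\times\{-1,0,1\}$.

A *shape* is a path $q_0\xrightarrow{C_1}\cdots\xrightarrow{C_m}q_m$ from a border to a border, with no border in between and with at most $k$ pins of each kind. A *row* is a shape together with positions $0=x_0\le\dots\le x_m=1$. Its $i$-th *cut* has state $q_i$ and position $x_i$. Its $i$-th *cell* occupies $[x_{i-1},x_i]$ and carries the labels in $C_i$.

**Definition 10 (Boards).** Consider rows numbered $0,1,\dots$ whose shapes form an infinite path from the initial state. Let $[a]_n$ be the union of the cells of row $n$ that carry $a$, and put $[a]_{-1}=\emptyset$. The rows form an *$\epsilon$-board* if:

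- **(B1)** Infinitely many rows carry $\mathtt{acc}$.
- **(B2)** The outgoing pins of row $n$ and the incoming pins of row $n+1$ have the same list of positions.
- **(B3)** For each link $(a,b,c)$, every point of $[a]_n$ is within distance $\epsilon$ of $[b]_{n+c}$.
- **(B4)** Every cell has length at most $\epsilon$.

Pins will express the exact constraints, and links the approximate ones.

**Lemma 11.** From $\mathcal A$ and $\Lambda$ one can generate, in space $\mathrm{poly}(s)$, a system with $k,|\Gamma|,\log|Q|\le\mathrm{poly}(s)$ whose labels include the propositions $p$ occurring in $\Lambda$. For $\epsilon<1$:

1. If $f\in L(\mathcal A)$ satisfies $\Lambda$ with tolerance $\epsilon$, there is a $2\epsilon$-board such that $x\in[p]_n$ whenever $0\le x<1$ and $p\in f(n+x)$.
2. For every $\epsilon$-board, some $f\in L(\mathcal A)$ satisfies $\Lambda$ with tolerance $12\epsilon$ and makes $p$ true within distance $4\epsilon$ of every point of $n+[p]_n$.

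*Proof.* Row $n$ describes the run during $[n,n+1)$. A transition guesses what happens at the left endpoint of its cell and on the interior, where $f$ is constant and $\mathcal A$ takes no edge. It carries $p$ iff $p$ holds at that endpoint or on the interior. It carries $\mathtt{acc}$ iff an accepting location is entered.

Clocks are handled as in the region construction [1]. The outgoing pins of row $n$ mark the non-zero fractional parts of the times at which the clocks were last reset before time $n+1$. For each clock, the state stores its integer part up to the largest constant, whether it has been reset in this row, and the ordinal number of its incoming pin (0 for the border). The state also counts the pins passed. The system guesses and verifies which inner cuts are outgoing: those where a clock is reset for the last time in the row, and the incoming pins of clocks not reset in the row. It hands their ordinal numbers to the next row.

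Suppose positions increase strictly and (B2) holds. A clock not yet reset in the current row is an integer exactly at its incoming pin, or at the border if its number is 0. A clock already reset in the row is below 1. So the state determines the truth of all guards and invariants. Strictly increasing sequences of rows satisfying (B1) and (B2) therefore describe exactly the accepting runs, with arbitrary extra cuts.

A witness for a link may fall just across an integer time. To allow for this, each $(p,q,c)\in\Lambda$ receives fresh labels $\hat q$ and $r$, and the two links $(p,\hat q,c)$ and $(r,q,0)$. Any cell may carry $r$. The system checks that a cell carries $\hat q$ only if it, or a neighboring cell on the infinite path, carries $r$.

For item 1, cut the run into cells of length at most $\epsilon$. Put $r$ on the cells within distance $\epsilon$ of a $q$-cell of the same row, and put $\hat q$ on these cells and their neighbors. Let $p$ hold at $t\in[n,n+1)$, with witness $t'$. If $t'$ is in row $n+c$, its cell carries $\hat q$. Otherwise an integer lies between $t+c$ and $t'$. The cell touching that integer in the row of $t'$ carries $r$, so its neighbor in row $n+c$ carries $\hat q$. This gives (B3) with $2\epsilon$.

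For item 2, the shapes of the board admit strictly increasing positions $x^*$ satisfying (B2): proceed row by row, interpolating between the incoming pins. Replace each position $x$ by $(1-\epsilon)x+\epsilon x^*$. Cuts move by at most $\epsilon$, so we obtain a strictly increasing $3\epsilon$-board, which describes an accepted signal. Suppose $p$ holds at $t$. From $t+c$ we reach in turn a $\hat q$-cell, an $r$-cell, a $q$-cell and a time where $q$ holds, moving by at most $3\epsilon$ each time. The last claim follows from the bounds on cell lengths and on the movement of cuts. ∎

### 4.3 Compressing Boards

Let $\mathcal G^*$ be the system with a transition $(q,C,q')$ whenever $\mathcal G$ has a non-empty path from $q$ to $q'$ whose inner states are plain and whose label sets have union $C$. A transition $(q,C,q)$ with $q$ plain is called *elastic*. Put $d=26k+7$.

**Definition 12 (Compressed Boards).** A *compressed $\delta$-board* is a $\delta$-board of $\mathcal G^*$ with at most $d$ cells per row, except that (B4) is not required of elastic cells.

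**Lemma 13 (Expansion).** A compressed $\delta$-board yields a $2\delta$-board of $\mathcal G$. Each new set $[a]_n$ is contained in the old one and comes within $\delta$ of each of its points.

*Proof.* Split each elastic cell into copies of length at most $\delta$. Then subdivide every cell along a path that defines its transition. ∎

The converse is the central step. The point is that $d$ does not depend on $\delta$.

**Theorem 14 (Compression).** For each $\delta\in(0,1)$ there is $\epsilon>0$, with $\log(1/\epsilon)\le\mathrm{poly}(s,1/\delta)$, such that every $\epsilon$-board yields a compressed $\delta$-board. Moreover, there are continuous non-decreasing surjections $g_n:[0,1]\to[0,1]$ such that $|g_n-g_{n+1}|\le\delta$ and $g_n$ maps each old set $[a]_n$ into the new one.

We first find narrow vertical zones in which the rows can be pumped. We then stretch these zones and shrink everything else. A zone lasts for only finitely many rows, so its width must be handed over gradually to later zones, at moments when no pin is in the way.

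**Choosing the Parameters.** Let $L$ be the least even integer with $L\ge4/\delta$, and put

$$H=2L+1,\quad M=2|Q|+1,\quad \eta=\frac1{\lceil(64k+20)/\delta\rceil},\quad\epsilon=\frac{\eta}{(4kH+4)\,M^{H|\Gamma|+1}}.$$

Fix an $\epsilon$-board. Let $P_n$ be the set of positions of the outgoing pins of row $n$.

**Identifying Lanes.** For $j\ge0$, list the members of the sets $P_n$ with $jL\le n<(j+1)L$ in increasing order, with multiplicity. Let $Z_j$ consist of every $(L/2)$-th entry, so that $|Z_j|\le2k$. Put $Z_{-1}=\emptyset$.

The components of $(0,1)\setminus Z_j$ are the *$j$-lanes*. An index $n\in[jL,(j+1)L)$ is *free* for a $j$-lane if $P_n$ misses the lane. A lane contains fewer than $L/2$ entries of the list, so it has at least $L/2$ free indices.

The components of $(0,1)\setminus(Z_{j-1}\cup Z_j)$ are the *$j$-pieces*. There are at most $4k+1$ of them. A piece is *wide* if its length is at least $4\eta$, and *narrow* otherwise.

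**Identifying Zones.** Let $W_j$ be the set of at most $H$ rows $n$ with $|n-jL|\le L$. For an interval $I$, let $C_n(I)$ be the set of labels $a$ such that $[a]_n$ meets $I$.

Divide $[0,1]$ into consecutive slots of length $\eta$. Each wide $j$-piece contains the interior of a slot whose number is congruent to $j$ modulo 3. The rows of $W_j$ have at most $2kH$ pins in total. So this interior contains a closed interval $I$ of length $\eta/(4kH+2)$ that avoids all of them.

Split $I$ into $M$ equal closed parts. If some part $I'$ has $C_n(I')\ne C_n(I)$ for some $n\in W_j$, replace $I$ by $I'$ and repeat. Each replacement decreases $\sum_{n\in W_j}|C_n(I)|$, so there are at most $H|\Gamma|$ replacements. The final interval $I$ is the *$j$-zone* of the piece. Its $M$ parts are longer than $\epsilon$, and in each row $n\in W_j$ every part meets exactly the labels in $C_n(I)$. This has two consequences.

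- **(Z1)** If $(a,b,c)$ is a link, $n,n+c\in W_j$ and $a\in C_n(I)$, then $b\in C_{n+c}(I)$. Indeed, $[a]_n$ meets the second part of $I$, and a witness for a point of that part lies in $I$.
- **(Z2)** Each row $n\in W_j$ has a cut in $I$ whose state $q$ has the elastic transition $(q,C_n(I),q)$. Indeed, by (B4) each of the $|Q|+1$ odd-numbered parts has a cut in its interior. Two of these cuts have the same state. All cuts in $I$ are plain. The cells between the two cuts lie in $I$ and include all cells meeting some even-numbered part.

A row belongs to $W_j$ for at most three values of $j$, which are consecutive. We call the corresponding $j$-zones the zones of that row. By the choice of slots they are pairwise disjoint, and there are at most $3(4k+1)$ of them.

**Inserting Elastic Cells.** For every row $n$ and each of its zones $I$, insert the transition from (Z2) at its cut, and let the new cell occupy all of $I$. To make room, move the earlier cuts in $I$ to $\min I$ and the later ones to $\max I$. No pin moves. The set $[a]_n$ becomes

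$$[a]'_n=[a]_n\cup\bigcup\{I: I\text{ is a zone of row }n\text{ and }a\in C_n(I)\}.$$

Let $(a,b,c)$ be a link and $x\in[a]'_n$. Then $n+c\ge0$ by (B3). Choose $j$ with $n,n+c\in[jL,(j+1)L]$, and call the $j$-zones and $(j+1)$-zones *active*. We claim:

> **(Z3)** There is $x'\in[b]'_{n+c}$ with $|x-x'|\le2\eta$ such that no active zone meets the open interval between $x$ and $x'$.

If $x$ lies in an active zone, (Z1) lets us take $x'=x$. Otherwise there is $x_0\in[a]_n$ that either equals $x$ or lies in the same inactive zone as $x$. The segment from $x$ to $x_0$ has length at most $\eta$ and misses the active zones. By (B3) there is $x_1\in[b]_{n+c}$ with $|x_0-x_1|\le\epsilon$.

If the segment from $x_0$ to $x_1$ misses the active zones, take $x'=x_1$. If it meets an active zone $I$, then $x_1\in I$, because $I$ is longer than $\epsilon$. Hence $I\subseteq[b]'_{n+c}$, and we take for $x'$ the endpoint of $I$ closer to $x_0$. This proves (Z3).

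**Retiming the Rows.** Define a continuous map $G_j:[0,1]\to[0,1]$ as follows. On narrow $j$-pieces it is the identity. On a wide $j$-piece $(u,v)$ with zone $I$, it equals $u$ to the left of $I$, equals $v$ to the right of $I$, and is affine on $I$. Both $G_j$ and $G_{j+1}$ fix the endpoints of all $j$-lanes.

For $jL\le n\le(j+1)L$, define $g_n$ on the closure of each $j$-lane by

$$g_n=(1-\lambda)\,G_j+\lambda\,G_{j+1},$$

where $\lambda$ is the fraction of that lane's free indices that are smaller than $n$. The two definitions of $g_{jL}$ both give $G_j$. Each $g_n$ is a continuous non-decreasing surjection, and:

- **(G1)** $|g_n-g_{n+1}|\le2/L\le\delta/2$, since every lane has at least $L/2$ free indices.
- **(G2)** $g_n=g_{n+1}$ on $P_n$. Indeed, a point of $P_n$ is either a lane endpoint, or lies in a lane for which $n$ is not free.
- **(G3)** Outside the $j$-zones and $(j+1)$-zones, the slope of $g_n$ is at most 1. There it is 0 except on narrow $j$-pieces and $(j+1)$-pieces, whose total length is at most $(32k+8)\eta$.

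Apply $g_n$ to all positions of row $n$. Condition (B2) survives by (G2). For $x$ and $x'$ as in (Z3), properties (G1) and (G3) give

$$|g_n(x)-g_{n+c}(x')|\le2\eta+\delta/2.$$

**Merging Cells.** In each row keep only the borders, the pins, and the endpoints of inserted cells. Merge the cells between consecutive kept cuts into one cell of $\mathcal G^*$. At most $2k+6(4k+1)+1=d$ cells remain.

Before retiming, a remaining cell that was not inserted misses the interiors of all zones of its row. By (G3), its new length is at most $(32k+8)\eta\le\delta$, which gives (B4). Merging adds at most this length to the error in (B3). That error is thus at most $\delta/2+(32k+10)\eta\le\delta$. Conditions (B1) and (B2) are unaffected, and the sets $[a]_n$ only grow under insertion and merging. Theorem 14 follows. ∎

### 4.4 Bounding the Precision

A *flow graph* is a finite directed multigraph in which each vertex has *nodes* $1,\dots,d'$ for some $d'\le d$. Each edge $e$ carries two relations $A_e\subseteq S_e$ from the nodes of its source to those of its target. We require that there be non-decreasing maps $\mathrm{lo}_e\le\mathrm{hi}_e$ such that $S_e$ sends every interval $[i,j]$ of nodes onto $[\mathrm{lo}_e(i),\mathrm{hi}_e(j)]$.

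A *token* on a non-empty path chooses a node at each vertex, following the relations $S_e$. A *flow* is a family of tokens such that, in each step, every pair outside $A_e$ is used by at most one token. The next lemma is proved in the appendix.

**Lemma 15 (cf. [9]).** There is a computable $N_0=(m2^{d^2})^{O(d)}$ such that the following holds in every flow graph with at most $m$ vertices. If some path from $\sigma$ to $\sigma'$ has a flow of $N_0$ tokens from node $i$ to node $i'$, then for every $N$ some path from $\sigma$ to $\sigma'$ has a flow of $N$ tokens from $i$ to $i'$.

Let $m=2^{\mathrm{poly}(s)}$ bound the number of shapes of $\mathcal G^*$ with at most $d$ cells. Put $\delta_0=1/(3d^2N_0)=2^{-\mathrm{poly}(s)}$.

**Lemma 16 (Threshold).** If a compressed $\delta_0$-board exists, then a compressed $\delta$-board exists for every $\delta>0$.

*Proof.* Build a flow graph whose vertices are the shapes of the given board and whose nodes are their cells. Each pair of consecutive rows contributes an edge $e$, and equal edges are identified.

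- A pair of cells is in $S_e$ if the first is preceded by as many outgoing pins as the second is by incoming pins.
- It is in $A_e$ if, in addition, the two cells overlap in an interval longer than $2\delta_0$.

The pins split both rows into equally many non-empty groups of cells, and $S_e$ joins corresponding groups completely. So $S_e$ has the required form.

Choose $d^2N_0$ points of $[0,1]$, spaced $3\delta_0$ apart, that avoid the countably many cut positions. Each point defines a token by (B2), and together they form a flow. By (B1) and finiteness, there are rows $0<n<n'$ that have the same shape $\sigma$, carrying $\mathtt{acc}$, and in which each token occupies the same cell. Some $N_0$ tokens share both their cell $i$ in row 0 and their cell $i'$ in row $n$.

Fix $N\ge d^2/\delta$. Lemma 15 gives a path from the initial shape to $\sigma$ taking $N$ tokens from $i$ to $i'$. It also gives a cycle at $\sigma$ taking $N$ tokens from $i'$ to $i'$. Follow the path and then repeat the cycle forever. Place each cut at the fraction of the tokens that lie in cells before it. Then (B1) holds, and (B2) holds by the definition of $S_e$.

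Consider one step of the new sequence, together with a pair of old rows that contributed its edge. For any two cuts $y,z$ of these two shapes,

$$\mathrm{old}(y)\le\mathrm{old}(z)+2\delta_0\quad\Longrightarrow\quad\mathrm{new}(y)\le\mathrm{new}(z)+\delta.\tag{2}$$

To see this, note that $N(\mathrm{new}(y)-\mathrm{new}(z))$ is at most the number of tokens lying before $y$ and after $z$. Such a token uses a pair of cells whose old overlap is contained in $[\mathrm{old}(z),\mathrm{old}(y)]$. This pair is outside $A_e$, so there are at most $d^2$ such tokens.

Implication (2) gives (B4) for the non-elastic cells. For (B3), take a link $(a,b,c)$ and a cell carrying $a$, from cut $u$ to cut $v$. If $c=-1$, this cell is not in row 0, whose shape is unchanged. So the target row exists, and it has a cell carrying $b$. Consider a maximal block of its cells without $b$, from cut $y$ to cut $z$. By (B3), the old positions satisfy one of the following:

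1. A $b$-cell ends at $y$, and $v\le y+\delta_0$.
2. A $b$-cell begins at $z$, and $z\le u+\delta_0$.
3. Both of these $b$-cells exist, and $z\le y+2\delta_0$.

By (2), the same case holds for the new positions, with $\delta$ in place of $\delta_0$ or $2\delta_0$. In each case, every point of the $a$-cell that lies in the block is within $\delta$ of a $b$-cell. ∎

**Proof of Theorem 9.** Let $2\epsilon_0$ be the value of $\epsilon$ that Theorem 14 gives for $\delta=\delta_0/3$. We show that the following are equivalent.

- (a) For every $\epsilon>0$, some signal in $L(\mathcal A)$ satisfies $\Lambda$ with tolerance $\epsilon$.
- (b) Some signal in $L(\mathcal A)$ satisfies $\Lambda$ with tolerance $\epsilon_0$.
- (c) There is a compressed $\delta_0$-board whose positions are multiples of $\delta_0/3$.

Clearly (a) implies (b). Given (b), Lemma 11 and Theorem 14 produce a compressed $(\delta_0/3)$-board, and rounding its positions down gives (c). Lemmas 16, 13 and 11 show that (c) implies (a).

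A row as in (c) is described by $\mathrm{poly}(s)$ bits. Each of its transitions can be checked by a reachability test on $Q\times2^\Gamma$. Conditions (B2)–(B4) involve at most two consecutive rows. So (c) is a Büchi non-emptiness problem on a graph with $2^{\mathrm{poly}(s)}$ vertices, and Savitch's theorem decides it in space $\mathrm{poly}(s)$. This proves Theorem 9, and with it Theorem 5. ∎

## 5 First-Order Logic with Time Robustness

Donzé and Maler [6] measure how far propositions can be displaced in time without changing the truth of a formula. We use the two-sided version of this measure [17], over dense time. Here all operators, punctual or not, are exact. Let FO be first-order logic over $\mathbb R_{\ge0}$ with atoms $p(x)$, $x<y$ and $y=x+c$ for rational $c$.

**Definition 17 (Time Robustness).** The value $\theta(p,f,t)$ is the distance from $t$ to the set of times where $p$ has the opposite truth value. It is taken with a plus sign if $p\in f(t)$, and with a minus sign otherwise. The other atoms have value $+\infty$ when true and $-\infty$ when false. Negation changes the sign, and $\wedge,\vee,\forall,\exists$ are read as $\min,\max,\inf,\sup$. For a sentence $\Phi$, put

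$$\Theta(\mathcal T,\Phi)=\inf_{f\in L(\mathcal T)}\theta(\Phi,f).$$

An MTL formula is evaluated at time 0 through the first-order clauses of Definition 1.

**Theorem 18.** Given a timed automaton $\mathcal T$, an FO sentence $\Phi$ and a rational $r$, it is decidable whether $\Theta(\mathcal T,\Phi)>r$. For future MTL formulas the problem is in EXPSPACE.

Let $\Psi$ be the negation normal form of $\neg\Phi$, and let $\rho=-r$. Rescale time so that $\rho$ and all constants are multiples of 4. The inequality $\Theta(\mathcal T,\Phi)\le r$ says that

$$\text{for every }\epsilon>0\text{ there is }f\in L(\mathcal T)\text{ with }\theta(\Psi,f)>\rho-\epsilon.\tag{3}$$

We reduce (3) to the problems solved in Section 4.

### 5.1 Literals and Future Formulas

For a literal $\ell$, the function $\theta(\ell,f,\cdot)$ is 1-Lipschitz or constantly infinite. Put $c=|\rho|$ and define

$$\hat\ell=\begin{cases}
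\Diamond_{[0,c]}\ell\vee\Diamond^-_{[0,c]}\ell\vee\Diamond_{[c,c]}\ell\vee\Diamond^-_{[c,c]}\ell&\text{if }\rho<0,\\
\Diamond_{[4,4]}\Diamond^-_{[4,4]}\ell&\text{if }\rho=0,\\
\ell\wedge(\ell\,\mathcal U_{[c,c]}\top)\wedge\big((\ell\,\mathcal S_{[c,c]}\top)\vee\Box^-\ell\big)&\text{if }\rho>0.
\end{cases}$$

With a small tolerance $\epsilon$, the first formula says that $\ell$ holds at some distance less than $c+\epsilon$. The second says that it holds at some distance less than $2\epsilon$. The third says that it holds at all times within some radius greater than $c-\epsilon$. In all three cases,

$$\theta(\ell,f,t)>\rho-\epsilon\ \Longrightarrow\ f,t\models_\epsilon\hat\ell\ \Longrightarrow\ \theta(\ell,f,t)\ge\rho-2\epsilon.\tag{4}$$

Suppose $\Psi$ is a future MTL formula of depth $h$. Let $\hat\Psi$ be the result of replacing each literal $\ell$ by $\hat\ell$. The robustness of each subformula of $\Psi$ is again 1-Lipschitz in time, or constantly infinite, since it is formed by suprema and infima of forward translates. Induction now gives

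$$\theta(\Psi,f,t)>\rho-\epsilon\ \Longrightarrow\ f,t\models_\epsilon\hat\Psi\ \Longrightarrow\ \theta(\Psi,f,t)\ge\rho-(h+2)\epsilon.$$

For the first implication, leave the punctual constants of $\Psi$ unperturbed. For the second, restoring a perturbed constant moves the relevant times by less than $\epsilon$, and so costs at most $\epsilon$ per level. Hence (3) is the problem of Theorem 5 for $\mathcal T$ and $\hat\Psi$. This proves the EXPSPACE bound.

### 5.2 First-Order Sentences

Since its constants are integers, we may write $\Psi$ with $y=x+1$ as its only metric atom. We regard each literal as a predicate that occurs only positively. Let $h$ now be the quantifier depth of $\Psi$. We need two lemmas, of which the first is proved in the appendix.

**Lemma 19 (cf. [20]).** Given such a sentence and $v\in\mathbb N$, one can construct a timed automaton that accepts exactly those of its models in which each predicate has at most $v$ discontinuities in every interval $[n,n+1)$.

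**Lemma 20 (Slow Retiming).** Let $\pi_0,\pi_1,\dots$ be increasing bijections of $[0,1]$ with $|\pi_n-\pi_{n+1}|\le\delta$. Suppose $\Psi$ holds when each literal $\ell$ is read as a set $X_\ell$. Suppose that, whenever $n+x\in X_\ell$ with $0\le x<1$, the set $Y_\ell$ contains all times within $2^{h+1}\delta$ of $n+\pi_n(x)$. Then $\Psi$ holds when each $\ell$ is read as $Y_\ell$.

*Proof.* For each $a\in\mathbb N$, the map $\hat\pi_a(n+x)=n+\pi_a(x)$ is an automorphism of $(\mathbb R_{\ge0},<,+1)$ that preserves integer parts. We play the $h$-round Ehrenfeucht–Fraïssé game in which predicates need only be preserved from $X$ to $Y$. This suffices because they occur positively.

Every pebbled pair will have the form $(t,\hat\pi_a(t))$ for some *anchor* $a$. With $i$ rounds left, Duplicator maintains two conditions:

- $|\lfloor t\rfloor-a|\le2^{h+1}-2^{i+1}$ for every pair.
- The integer parts of pairs with different anchors differ by more than $2^{i+1}$.

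Let Spoiler choose a point with integer part $n$, in either structure. All pairs whose integer part is within $2^i$ of $n$ have the same anchor. Duplicator answers using that anchor, or using the anchor $n$ if there is no such pair. Both conditions then hold for $i-1$.

At the end, order and metric atoms between pairs with the same anchor are preserved by an automorphism. Between pairs with different anchors, they are determined by the integer parts. Finally, $|\pi_a-\pi_n|\le2^{h+1}\delta$ for a pair with anchor $a$ and integer part $n$, so the predicates are preserved. ∎

**Completing the Proof of Theorem 18.** Apply Lemma 8 to each $\hat\ell$, using disjoint fresh propositions, and write $p_\ell$ for the name of $\hat\ell$. Let $\mathcal A$ be the product of $\mathcal T$ with the automata for the resulting MITL formulas. Let $\Lambda$ consist of the resulting links, together with the trivial links $(p_\ell,p_\ell,0)$, which make the $p_\ell$ labels of the system. Let $d$ be the constant of Section 4.3 for $\mathcal A$ and $\Lambda$.

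Replace each literal $\ell$ of $\Psi$ by a fresh proposition $y_\ell$. Let $\mathcal B$ be the automaton of Lemma 19 for this sentence and $v=6d$. We claim that (3) is equivalent to the following condition, which Theorem 9 decides:

> **(5)** For every $\epsilon>0$, some signal accepted by both $\mathcal A$ and $\mathcal B$ satisfies $\Lambda$ and all the links $(y_\ell,p_\ell,0)$ with tolerance $\epsilon$.

Below, the constants hidden in $O(\cdot)$ depend only on the input.

Assume (5), and take such a signal $f$. By Lemma 8, implication (4) and the Lipschitz property, $\theta(\ell,f,t)\ge\rho-O(\epsilon)$ wherever $y_\ell$ holds. Since $\Psi$ holds with the $y_\ell$ in place of its literals, induction gives $\theta(\Psi,f)\ge\rho-O(\epsilon)$. This proves (3).

Assume (3), and fix a small $\delta>0$. For sufficiently small $\epsilon$, take $f$ as in (3) and extend it by Lemma 8. By (4) and induction, $\Psi$ holds with the $p_\ell$ in place of its literals. Lemma 11 and Theorem 14 give a compressed $\delta$-board and maps $g_n$. Using the sets $[p_\ell]_n$ of this compressed board, let $y_\ell$ hold at the times within $(2^{h+1}+1)\delta$ of

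$$\bigcup_n\,(n+[p_\ell]_n).$$

Lemma 20, applied to $\pi_n=(1-\delta)g_n+\delta\cdot\mathrm{id}$, shows that $\Psi$ holds with the $y_\ell$. If $(2^{h+1}+1)\delta<1$, the discontinuities of $y_\ell$ in $[n,n+1)$ come from three rows of at most $d$ cells each. There are at most $6d$ of them, so $\mathcal B$ accepts.

By Lemmas 13 and 11, the compressed board yields a signal in $L(\mathcal A)$ that satisfies $\Lambda$ with tolerance $O(\delta)$ and makes $p_\ell$ true within $O(\delta)$ of every time where $y_\ell$ holds. Extend this signal by the $y_\ell$. Since $\delta$ was arbitrarily small, (5) follows. ∎

## 6 Conclusion

MITL makes real-time verification decidable by fixing a precision in advance. We have shown that it is enough to ask for some positive precision. Robust satisfaction and limit satisfiability are EXPSPACE-complete for full MTL, and they coincide with the classical problems on MITL. The compression theorem behind these results also decides strict lower bounds on worst-case time robustness, over unbounded time, for all first-order specifications. We have not tried to optimize the margin $\epsilon_0$, and the one-sided robustness measures of [6] are not covered.

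## A Proofs

**Proof of Lemma 15.** We combine the abstraction and iteration of flows from [9] with a rank induction in the style of Simon [19].

For a path $w$, let $S_w$, $\mathrm{lo}_w$ and $\mathrm{hi}_w$ be the compositions along $w$. Then $S_w$ sends $[i,j]$ onto $[\mathrm{lo}_w(i),\mathrm{hi}_w(j)]$. The *rank* of $w$ is $|\operatorname{im}\mathrm{lo}_w|+|\operatorname{im}\mathrm{hi}_w|\le2d$. Neither summand increases when $w$ is extended at either end.

A *type* is a tuple $(\sigma,\sigma',S,A)$ of two vertices and two relations $A\subseteq S$ between their nodes. There are at most $\nu=m^23^{d^2}$ types. A type is *feasible* if, for every $N$, there is a path $w$ from $\sigma$ to $\sigma'$ with $S_w=S$ that has, for each $(i,i')\in A$ separately, a flow of $N$ tokens from $i$ to $i'$. Feasible types compose.

A path $w$ from $\sigma$ to $\sigma'$ is *$B$-covered* by a feasible type $(\sigma,\sigma',S_w,A)$ if, in every flow on $w$, at most $B$ tokens have their pair of end nodes outside $A$. A single edge is $d^2$-covered, and the bounds add under concatenation. It suffices to prove that every path is $\nu^{O(d)}$-covered, since any larger $N_0$ then forces $(i,i')\in A$.

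We use downward induction on the rank $r$ of $w$. Write $w=u_1\cdots u_Tu'$, where each $u_t$ is the shortest prefix of rank $r$ of what remains, and $u'$ is empty or has larger rank. Each $u_t$ is an edge preceded by a path that is empty or has larger rank. So all these factors are $B$-covered, where $B$ exceeds the bound for larger ranks by $d^2$. Fix a covering type $\tau_t$ for each $u_t$. Give a concatenation $x$ of consecutive $u_t$ the product type, whose relations we write $S_x$ and $A_x$. We use the following fact.

> **(∗)** Let $x,y,v$ be such concatenations, with $x$ a prefix of $v$ and $y$ a suffix of $v$. If $S_x=S_y$, then $S_v=S_x$.

Indeed, all three have rank $r$. So $\mathrm{lo}_v$ has the kernel of $\mathrm{lo}_x$ and the image of $\mathrm{lo}_y=\mathrm{lo}_x$. A non-decreasing map is determined by its kernel and image. The same argument applies to $\mathrm{hi}_v$.

Group the $u_t$ into blocks of $R=\nu^3+2$ factors. Within a block, numbered from 1, two indices $t<R$ have the same triple $(\tau_1\cdots\tau_t,\ \tau_{t+1},\ \tau_{t+1}\cdots\tau_R)$. Cutting after these two indices writes the block as $\alpha\beta\gamma$, where $\beta$ is a cycle and

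$$A_\alpha A_\beta=A_\alpha,\qquad A_\beta A_\gamma=A_\gamma,\qquad S_\beta S_\beta=S_\beta.$$

For the last equality, let $u$ be the first factor of $\beta$. The factor following $\beta$ has the same type as $u$, so (∗) gives $S_\beta S_u=S_u$. Call the triple of types of $\alpha,\beta,\gamma$ the *signature* of the block.

Let $v$ extend from a block $\alpha\beta\gamma$ to a later block $\alpha'\beta'\gamma'$ with the same signature. By (∗), the part of $v$ between $\alpha$ and $\gamma'$ has relation $S_\beta$. Hence $S_v=S_\alpha S_\beta S_\gamma$, and in any flow on $v$ all but $2RB$ tokens have their end nodes in $A=A_\alpha S_\beta A_\gamma$. We show that the type with relations $S_v$ and $A$ is feasible.

Let $E=A_\beta^{\,e}$ be an idempotent power of $A_\beta$. By the pigeonhole principle, every pair in $E$ factors through a node $j$ with $(j,j)\in E$. Since $A=A_\alpha ES_\beta EA_\gamma$, each $(i,i')\in A$ has nodes $j,j'$ with

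$$(i,j)\in A_\alpha,\quad(j,j)\in E,\quad(j,j')\in S_\beta,\quad(j',j')\in E,\quad(j',i')\in A_\gamma.$$

Take paths $\alpha_N,\beta_N,\gamma_N$ that witness the three feasible types for $N$. The path $\alpha_N(\beta_N^{\,e})^N\gamma_N$ has relation $S_v$. Send $N$ tokens along it from $i$ to $j$. In each copy of $\beta_N^{\,e}$, move one token from $j$ to $j'$ while the others return to $j$ or to $j'$. Finally send all tokens to $i'$. Each step superposes at most three flows. Dividing by 3 gives a fractional flow of value $N/3$, and integrality of maximum flows gives a flow of $\lfloor N/3\rfloor$ tokens. So the type is feasible, and $v$ is $2RB$-covered.

Now repeatedly take the stretch of $w$ from the first remaining block to the last block with the same signature. This gives at most $\nu^3$ stretches, each $2RB$-covered, followed by at most $R$ leftover factors including $u'$. Hence $w$ is $(2\nu^3+1)RB$-covered. There are at most $2d$ ranks, so the final bound is $\nu^{O(d)}$. ∎

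**Proof of Lemma 19.** For $D\ge1$, define the *$D$-code* of a signal to be the following $\omega$-word. The point 0 and the fractional parts of the discontinuities in $[n-D,n+1)$ divide $[0,1)$ into points and open intervals. The $n$-th letter is a table with one column for each of these parts, in order. It lists the value of the signal on $i+\text{part}$ for each $i\in[n-D,n]\cap\mathbb N$. Since the number of discontinuities per time unit is bounded, the alphabet is finite. For $D'\ge D$, the $D'$-code determines the $D$-code letter by letter.

Treat free variables as propositions that hold at a single time. We show by induction that every formula has a computable $D$ and a Büchi automaton that accepts the $D$-code of a signal iff the formula holds. For atoms, $D=1$ suffices. Boolean connectives follow from the closure properties of Büchi automata.

For $\exists x$, suppose $D$ works for the subformula. Adding $x\in[n,n+1)$ changes only the letters $n,\dots,n+D$ of the $D$-code. The changes are determined by the column containing $x-n$ in letter $n+D$ of the $2D$-code, and every column is possible. An automaton reading the $2D$-code can therefore guess $n$ and this column, with a bounded look-ahead, and simulate the automaton for the subformula.

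Finally, a timed automaton can check the bound $v$ and compute the $D$-code. It uses one clock for the integer times and one for each discontinuity in the last $D+1$ unit intervals, and resets each clock whenever it reaches 1. During $[n,n+1)$ it then observes the order of all the relevant fractional parts. At time $n+1$ it passes the $n$-th letter to the Büchi automaton. ∎
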